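\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cG}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
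\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Compact groups acting on aspherical locally homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Nielsen realization problem and the Conner--Raymond problem on maximal torus actions, in the smooth category, for all closed aspherical locally homogeneous Riemannian manifolds. Both solutions come from one theorem: every extension of the fundamental group with compact quotient acts smoothly on the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a closed aspherical manifold $M$ are strongly constrained by its fundamental group $\Gamma$. Two classical problems ask whether the symmetries allowed by $\Gamma$ actually occur. The \emph{Nielsen realization problem} asks which finite subgroups of $\Out(\Gamma)$ come from actions on $M$. The \emph{Conner--Raymond problem} concerns connected groups. A compact connected Lie group acting effectively on $M$ is a torus whose dimension is at most the rank of the center $Z(\Gamma)$, see \cite{CR70}. An action attaining this bound is called a \emph{maximal torus action}, and the problem is to decide whether one exists. The two problems can be stated together as follows.

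\begin{definition}
A \emph{compact extension} of $\Gamma$ is a Lie group $E$ containing $\Gamma$ as a discrete normal subgroup, with $E/\Gamma$ compact. It is \emph{smoothly realizable} on $M$ if the action of $\Gamma$ on the universal cover of $M$ extends to a smooth action of $E$.
\end{definition}

A realization gives a smooth action of $E/\Gamma$ on $M$. Conversely, the lifts of an action of a compact Lie group form a compact extension. F.~Raymond and L.~Scott \cite{RS77} found finite subgroups of $\Out(\Gamma)$ which come from no extension at all, so the Nielsen problem is usually posed for those which do.

For general aspherical manifolds both problems have negative answers, even for continuous actions. This is due to J.~Block and S.~Weinberger \cite{BW08} and to S.~Cappell, S.~Weinberger and M.~Yan \cite{CWY13}, respectively. Exotic smooth structures give further obstructions, see \cite{BT21}. The positive results closest to ours are listed below; see \cite{LR10} for a comprehensive account and \cite{Kre26} for recent work on the topological problem.
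\begin{itemize}
\item The Nielsen problem for hyperbolic surfaces was solved by S.~Kerckhoff \cite{Ker83}. For irreducible locally symmetric manifolds of noncompact type and higher dimension it is solved by Mostow rigidity \cite{Mos73}.
\item F.~Raymond \cite{Ray79} treated Seifert fibered spaces over locally symmetric spaces, and Y.~Kamishima, K.~B.~Lee and F.~Raymond \cite{KLR83} developed the Seifert construction with nilpotent fibers. Infra-solvmanifolds are covered by the work of O.~Baues \cite{Bau04}.
\item K.~B.~Lee and F.~Raymond constructed maximal torus actions on solvmanifolds and on some double coset spaces of more general Lie groups, see \cite{LR91} and \cite[Section 11.7]{LR10}.
\item For an arbitrary closed aspherical double coset space of a connected Lie group, J.~Daura Serrano \cite{DS24} obtained a discrete substitute: the group $(\Z/m)^k$, where $k$ is the rank of $Z(\Gamma)$, acts effectively by homeomorphisms for arbitrarily large $m$. His proof uses the Borel conjecture for lattices. The torus action itself is recorded there as known for some of these spaces.
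\end{itemize}

We settle both problems for all closed aspherical locally homogeneous Riemannian manifolds. These are the double coset spaces $\Gamma\backslash G/K$, where $G$ is a Lie group with finitely many components, $K$ is a maximal compact subgroup and $\Gamma$ is a torsion-free cocompact lattice. Nothing is assumed about the radical of $G$, its compact factors, the center of its semisimple part, or the dimension.

\begin{example}
Let $\Lambda$ be a torsion-free subgroup of finite index in the special orthogonal group of the form $x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$ over $\Z[\sqrt2]$. Then $\Z[\sqrt2]^{n+1}\rtimes\Lambda$ is a cocompact lattice in
$$\R^{2n+2}\rtimes\bigl(\mathrm{SO}(n,1)\times \mathrm{SO}(n+1)\bigr).$$
The corresponding manifold is a torus bundle over a hyperbolic manifold. For $n\geqslant 2$ the Levi factor has a compact part acting nontrivially on the radical.
\end{example}

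\begin{example}
Let $G=\R^2\rtimes\R$, where $t\in\R$ acts as the rotation through $2\pi t$, and let $\Gamma=\Z^2\times\Z$. A non-flat left-invariant metric on $G$ descends to the $3$-torus $\Gamma\backslash G$. A maximal torus action is transitive here, so it cannot preserve this metric. Thus the required actions cannot in general be found among the isometries of the given metric.
\end{example}

We prove the following.

\begin{theorem}\label{main}
Let $M$ be a closed aspherical locally homogeneous Riemannian manifold. Then every compact extension of $\Gamma=\pi_1(M)$ is smoothly realizable on $M$.
\end{theorem}

In the next three corollaries $M$ and $\Gamma$ are as in Theorem \ref{main}.

\begin{corollary}\label{torus}
The manifold $M$ has a smooth maximal torus action. More generally, for every finite subgroup $F\subset\Out(\Gamma)$ there is a compact Lie group acting smoothly and effectively on $M$ whose identity component is a torus of dimension $\operatorname{rank}Z(\Gamma)$ and whose group of components maps isomorphically onto $F$.
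\end{corollary}

\begin{corollary}\label{nielsen}
A homomorphism from a finite group $F$ to $\Out(\Gamma)$ is induced by a smooth action of $F$ on $M$ if and only if its Eilenberg--Mac Lane obstruction in $H^3(F,Z(\Gamma))$ vanishes. In particular, if $Z(\Gamma)$ is trivial then every finite subgroup of $\Out(\Gamma)$ lifts to $\Diff(M)$.
\end{corollary}

\begin{corollary}\label{smoothing}
A compact Lie group which has an effective continuous action on $M$ also has an effective smooth action on $M$ inducing the same homomorphism to $\Out(\Gamma)$.
\end{corollary}

The proof has two parts. We first fiber the universal cover of $M$ over a symmetric space, so that the fibers are nilpotent Lie groups and $\Gamma$ acts by affine maps between them. We call such a structure an \emph{infrasolv fibration} (Definition \ref{fibration}). We then realize the extension on the base and lift the action. The lifting step works over an arbitrary base.

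\begin{theorem}\label{lifting}
Let $M$ be a closed aspherical manifold with fundamental group $\Gamma$ and universal cover $X$. Let $X\to W$ be an infrasolv fibration whose fiber group $\Delta$ contains $Z(\Gamma)$. Let $E$ be a compact extension of $\Gamma$ which normalizes $\Delta$. Suppose that the action of $\Gamma$ on $W$ extends to an action of $E$ by diffeomorphisms in which $E^0$ acts trivially. Then $E$ is smoothly realizable on $M$.
\end{theorem}

The cohomological method behind Theorem \ref{lifting} is that of the Seifert construction \cite{CR77, KLR83, LR10}. The affine structure on the fibers comes from the semisimple splitting of a solvable group \cite{Aus73}, and its rigidity comes from algebraic hulls, as in \cite{Bau04}. Orbibundles with infra-solvmanifold fibers arising from isometry groups are studied in \cite{BK23}. The separation of a lattice into a polycyclic and a semisimple part is also used in \cite{Gol23, DS24}, to bound the finite subgroups of $\Out(\Gamma)$. What allows us to drop all hypotheses on $G$ is that we let neither the radical of $G$ nor a subgroup of it serve as the structure group. We use instead the centralizer of $\Delta$ in the affine group of the fiber, which is always a simply connected nilpotent group.

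We write $H^0$ for the identity component of a Lie group $H$. For a simply connected nilpotent Lie group $U$ we put $\Aff(U)=U\rtimes\Aut(U)$. This is a real algebraic group acting on $U$, and the image of an element in $\Aut(U)$ is its \emph{linear part}. An \emph{affine map} between two such groups is an isomorphism followed by a translation. Manifolds other than Lie groups are connected.

Section 2 contains the cohomological lemmas. In Section 3 we study affine actions on nilpotent groups, and in Section 4 we use them to construct the fibration. Section 5 solves the realization problem on the base. Theorem \ref{lifting} is proved in Section 6, and Theorem \ref{main} with its corollaries in Section 7.

\section{Preliminaries}

We begin with the vanishing lemma of Conner and Raymond (see \cite{CR77, LR10}) and recall its short proof.

\begin{lemma}\label{vanishing}
Let a discrete group $Q$ act smoothly, properly and cocompactly on a manifold $W$, and let $L$ be a finite-dimensional real representation of $Q$. Then $H^i(Q,C^\infty(W,L))=0$ for all $i\geqslant1$.
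\end{lemma}

\begin{proof}
Choose a compactly supported smooth function $\chi$ whose translates $\chi_q(w)=\chi(q^{-1}w)$ add up to $1$. For a homogeneous $i$-cocycle $c$ put
$$b(q_1,\dots,q_i)=\sum_{q\in Q}\chi_q\cdot c(q,q_1,\dots,q_i).$$
The sum is locally finite on $W$, the cochain $b$ is homogeneous, and the cocycle identity gives $db=c$.
\end{proof}

\begin{lemma}\label{splitting}
Let $1\to\cG\to P\to Q\to1$ be an exact sequence of groups and let $Q'\subset Q$ be a subgroup. Suppose that $\cG$ has a central series $\cG=\cG_1\supset\dots\supset\cG_{r+1}=1$ of subgroups normal in $P$ such that
$$H^2(Q,\cG_i/\cG_{i+1})=0\quad\text{and}\quad H^1(Q',\cG_i/\cG_{i+1})=0$$
for all $i$. Then every splitting $s'\colon Q'\to P$ extends to a splitting $Q\to P$.
\end{lemma}

\begin{proof}
Suppose that $P/\cG_i\to Q$ has a splitting. The preimage in $P/\cG_{i+1}$ of its image is an extension of $Q$ with kernel $\cG_i/\cG_{i+1}$, and it splits by the first assumption. By induction there is a splitting $s\colon Q\to P$.

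Suppose that $s$ and $s'$ agree on $Q'$ modulo $\cG_i$. Then $q\mapsto s'(q)s(q)^{-1}$ defines a $1$-cocycle of $Q'$ with values in $\cG_i/\cG_{i+1}$. It is a coboundary, so after conjugating $s$ by an element of $\cG_i$ the two splittings agree modulo $\cG_{i+1}$. After $r$ steps $s$ extends $s'$.
\end{proof}

The next lemma separates a compact extension into a discrete and a connected part.

\begin{lemma}\label{reduction}
Let $E$ be a compact extension of a torsion-free group $\Gamma$.
\begin{enumerate}
\item The group $E^0$ centralizes $\Gamma$, and $\Gamma E^0$ has finite index in $E$.
\item There is a compact connected normal subgroup $C\subset E$ such that $E/C$ is a compact extension of $\Gamma$ whose identity component is a vector group.
\item If $E^0$ is a vector group, then $\Gamma\cap E^0$ is a lattice in $E^0$, and $E=E_1E^0$ for a discrete subgroup $E_1$ containing $\Gamma$ with finite index.
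\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $\Gamma$ is discrete and normal and $E/\Gamma$ has finitely many components. The group $E^0$ covers the compact group $(E/\Gamma)^0$, so it is the product of a compact connected group $C$ and a vector group. Being the unique maximal compact subgroup of $E^0$, the group $C$ is normal in $E$. The group $C\cap\Gamma$ is finite, hence trivial. This proves (2).

In (3) the group $T=E^0/(\Gamma\cap E^0)$ is the identity component of $E/\Gamma$, so it is a torus. Let $F$ be the group of components of $E/\Gamma$ and let $m=|F|$. The class of $E/\Gamma$ in $H^2(F,T)$ is killed by $m$, so it comes from a class with coefficients in the finite group of $m$-torsion points of $T$. Therefore some finite subgroup of $E/\Gamma$ meets every component. Let $E_1$ be its preimage.
\end{proof}

\section{Affine actions on nilpotent Lie groups}

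Throughout this section $U$ and $U'$ are simply connected nilpotent Lie groups.

\begin{definition}\label{standard}
A virtually polycyclic subgroup $\Delta\subset\Aff(U)$ is \emph{standard} if it acts freely, properly and cocompactly on $U$, and the Zariski closure in $\Aut(U)$ of the group of its linear parts contains no nontrivial unipotent element.
\end{definition}

We need the uniqueness of the algebraic hull, see \cite[Lemma 4.41]{Rag72} for polycyclic groups and \cite[Appendix A]{Bau04} for the general case.

\begin{theorem}\label{hull}
Let $\Delta$ be a torsion-free virtually polycyclic group. Call a real linear algebraic group $H\supset\Delta$ a hull of $\Delta$ if $\Delta$ is Zariski dense in $H$, and the unipotent radical of $H$ contains its own centralizer and has dimension equal to the Hirsch length of $\Delta$. If $H$ and $H'$ are hulls of $\Delta$ and $\Delta'$, then every isomorphism $\Delta\to\Del'$ extends to an isomorphism of real algebraic groups $H\to H'$.
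\end{theorem}

The following consequence is in substance contained in \cite{Bau04}. We include the argument because we need both assertions in this exact form.

\begin{proposition}\label{rigid}
Let $\Delta\subset\Aff(U)$ and $\Delta'\subset\Aff(U')$ be standard.
\begin{enumerate}
\item Every isomorphism $\Delta\to\Delta'$ is the conjugation by an affine map $U\to U'$.
\item The centralizer $V$ of $\Delta$ in $\Aff(U)$ is a simply connected nilpotent Lie group.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the Zariski closure of $\Delta$, and write $H=U_0\rtimes T$ with $U_0$ unipotent and $T$ reductive. The linear parts of $U_0$ are unipotent, so they are trivial and $U_0\subset U$. Both $T$ and its image in $\Aut(U)$ are maximal reductive subgroups of $U\rtimes T$, so they are conjugate under $U$ by \cite{Mos56}. We may thus assume that $T\subset\Aut(U)$.

Now $\Delta$ preserves the contractible submanifold $U_0\subset U$ and acts freely and properly on it. Its cohomological dimension, which equals its Hirsch length, is $\dim U$. Hence $U_0=U$. If $ut\in H$ centralizes $U$, then $t$ is an inner automorphism of $U$, so it is unipotent and therefore trivial. Thus $H=U\rtimes T$ is a hull of $\Delta$. The same holds for the Zariski closure $H'$ of $\Delta'$.

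By Theorem \ref{hull} the given isomorphism extends to $\theta\colon H\to H'$. It maps $U$ onto $U'$. It maps $T$ onto a maximal reductive subgroup of $H'$, which is the stabilizer of a point $x\in U'$. The affine map $u\mapsto\theta(u)x$ is $\theta$-equivariant, and (1) follows.

An element of $V$ commutes with $H$, and in particular with all left translations. So it is a right translation $u\mapsto uv$. Such a map commutes with $T$ exactly when $T$ fixes $v$. Hence $V$ is isomorphic to the fixed subgroup $U^T$, which is the exponential of a Lie subalgebra. This proves (2).
\end{proof}

We now show that the homogeneous spaces which will occur as fibers carry such affine structures.

\begin{lemma}\label{cartan}
A compact group $K$ of automorphisms of a real solvable Lie algebra $\fb$ preserves a Cartan subalgebra.
\end{lemma}

\begin{proof}
Let $\mathfrak i$ be the last nonzero term of the derived series. By induction $\fb/\mathfrak i$ has a $K$-invariant Cartan subalgebra; let $\fb'$ be its preimage. Cartan subalgebras of $\fb'$ are Cartan subalgebras of $\fb$. As $\fb'/\mathfrak i$ is nilpotent, they are permuted transitively by the automorphisms $\exp(\ad x)=1+\ad x$ with $x\in\mathfrak i$, see \cite[Chapter VII, \S\S2--3]{Bou75}. The stabilizers are linear subspaces of $\mathfrak i$. So the Cartan subalgebras of $\fb'$ form an affine space on which $K$ acts affinely, and $K$ has a fixed point there.
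\end{proof}

\begin{proposition}\label{shadow}
Let $H$ be a Lie group with finitely many components which is compact modulo its radical, and let $K\subset H$ be a maximal compact subgroup. Then $H/K$ is diffeomorphic to a simply connected nilpotent Lie group $U$ in such a way that $H$ acts through a homomorphism $H\to\Aff(U)$, and the Zariski closure of the group of linear parts contains no nontrivial unipotent element.
\end{proposition}

\begin{proof}
We may assume that $H$ acts effectively on $H/K$. We use the fact that $K$ maps onto every compact quotient of $H$ by a closed connected normal subgroup.

\emph{Step 1: a simply transitive solvable subgroup.} Let $R$ and $N$ be the radical and the nilradical of $H^0$. Then $H=RK$. The maximal compact subgroup of $N$ is normal in $H$, so it acts trivially on $H/K$. Hence $N$ is simply connected. In the connected abelian group $R/N$ choose a $K$-invariant vector subgroup complementary to the maximal torus, and let $B\subset R$ be its preimage. Then $B$ is a simply connected solvable closed normal subgroup of $H$ with compact quotient. It has no nontrivial compact subgroups, so $H=B\rtimes K$ and $H/K=B$.

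\emph{Step 2: the nilpotent group.} Let $\fb$ be the Lie algebra of $B$ and let $\fc\subset\fb$ be a $K$-invariant Cartan subalgebra (Lemma \ref{cartan}). Write $\fb_{\mathbb C}=\bigoplus_\alpha\fb_\alpha$ for the decomposition into generalized weight spaces of $\fc$. We have $\fb=\fc+[\fb,\fb]$, and by Lie's theorem each weight $\alpha$ extends uniquely to a linear form on $\fb$ vanishing on $[\fb,\fb]$.

For $x\in\fb$ let $\delta(x)$ act on $\fb_\alpha$ as the scalar $\alpha(x)$. These operators are commuting derivations of $\fb$ with image in $[\fb,\fb]$. The operator $\ad x-\delta(x)$ is nilpotent. Indeed, every ideal in a full flag of ideals of $\fb_{\mathbb C}$ is a sum of weight spaces of $\fc$, and $\ad x$ and $\delta(x)$ act by the same scalar on each successive quotient.

The vector group $D=\delta(\fb)$ acts on $B$ by exponentiation, and $\delta$ integrates to a $D$-invariant, $K$-equivariant homomorphism $\varphi\colon B\to D$. Let $U$ be the kernel of the homomorphism
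$$B\rtimes D\to D,\qquad (b,d)\mapsto\varphi(b)+d.$$
Its Lie algebra consists of the elements $x-\delta(x)$, so it is nilpotent by Engel's theorem. The group $(B\rtimes D)\rtimes K$ acts on $B$, with $D\rtimes K$ as the stabilizer of the identity. Its normal subgroup $U=\{(b,-\varphi(b))\}$ acts simply transitively. This identifies $B$ with $U$, and $H$ then acts affinely with linear parts in the image of $D\rtimes K$.

\emph{Step 3: the linear parts.} The map $x\mapsto x-\delta(x)$ identifies $\fb$ with the Lie algebra of $U$ as a representation of $D\rtimes K$. Fix a $K$-invariant Hermitian form on $\fb_{\mathbb C}$. A subgroup of finite index in $D\rtimes K$ preserves each $\fb_\alpha$ and acts on it by similarities of this form. These conditions define a real algebraic group without nontrivial unipotent elements. A nontrivial unipotent element has infinite order, so the Zariski closure of the image of $D\rtimes K$ has none either.
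\end{proof}

\section{Lattices and infrasolv fibrations}

\begin{definition}\label{fibration}
Let $X$ be the universal cover of a closed aspherical manifold with fundamental group $\Gamma$. An \emph{infrasolv fibration} with \emph{fiber group} $\Delta\unlhd\Gamma$ is a smooth $\Gamma$-equivariant fiber bundle $X\to W$, with fiber a simply connected nilpotent Lie group $U$ and structure group $\Aff(U)$, such that:
\begin{enumerate}
\item the elements of $\Gamma$ act by affine maps between the fibers;
\item the group $\Delta$ acts trivially on $W$, and $\Gamma/\Delta$ acts properly on $W$;
\item the group $\Delta$ acts on every fiber as a standard group.
\end{enumerate}
\end{definition}

Let $M=\Gamma\backslash X$ be a closed aspherical locally homogeneous Riemannian manifold. By \cite{Sin60} the isometry group $G$ of $X$ is transitive. Thus $X=G/K$ with $K$ compact, and $\Gamma$ is a cocompact lattice in $G$. Since $X$ is contractible, $G$ has finitely many components and $K$ is a maximal compact subgroup.

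Let $\fs$ be the largest semisimple quotient of the Lie algebra of $G$ without compact factors. Put $S=\Aut(\fs)^0$, and let $W$ be the symmetric space of $S$, on which $\Aut(\fs)$ acts properly. The adjoint action gives a homomorphism
$$q\colon G\to\Aut(\fs)$$
whose image contains $S$. We put $A=\ker q$, $\Delta=\Gamma\cap A$ and $\Lambda=q(\Gamma)$. Note that $A$ absorbs the radical, the compact factors, and the possibly infinite center of the semisimple part.

The following statement is classical. We derive it from two results in \cite{Rag72}. The first is Auslander's theorem \cite[Theorem 8.24]{Rag72}: the image of a discrete subgroup in the quotient by a closed connected solvable normal subgroup has closure with solvable identity component. The second is the Borel density theorem \cite[Chapter V]{Rag72}: a closed subgroup of finite covolume in $S$ is Zariski dense.

\begin{lemma}\label{lattice}
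The group $\Lambda$ is a cocompact lattice in $\Aut(\fs)$ and has no nontrivial virtually solvable normal subgroups. The group $\Delta$ is cocompact in $A$.
\end{lemma}

\begin{proof}
Let $S_1$ be the quotient of $G^0$ first by its radical and then by the compact simple factors. Thus $S=S_1/Z$, where $Z$ is the discrete center of $S_1$. Let $P$ be the closure of the image of $\Gamma\cap G^0$ in $S_1$. By Auslander's theorem, and since dividing by a compact group is a proper map, $P^0$ is solvable. Let $P_1$ be the closure of $PZ$. Then $[P_1,P_1]\subset P$, so $P_1^0$ is solvable too.

The group $P_1/Z$ is the closure of $q(\Gamma\cap G^0)$ and has finite covolume in $S$. By Borel density its Lie algebra is an ideal of $\fs$. This ideal is solvable, hence zero. Therefore $\Lambda$ is discrete, and it is cocompact because $\Gamma$ is. It follows that $\Gamma A$ is closed in $G$, so $A/\Delta$ is compact.

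Let $N\unlhd\Lambda$ be virtually solvable. The Lie algebra of its Zariski closure is again a solvable ideal, so $N$ is finite. Then $N$ is centralized by a subgroup of finite index in $\Lambda$, and hence by $S$. So it acts trivially on $\fs$.
\end{proof}

\begin{proposition}\label{structure}
There is an infrasolv fibration $X\to W$ with fiber group $\Delta$. The subgroup $\Delta\subset\Gamma$ is characteristic and contains $Z(\Gamma)$.
\end{proposition}

\begin{proof}
The compact group $K$ fixes a point $w\in W$. Let $H\subset G$ be the stabilizer of $w$. As $G/H=W$ is contractible, $H$ has finitely many components. The group $H/A$ is compact, and the Lie algebra of $A$ has compact Levi factor. So $H$ is compact modulo its radical, and $K$ is maximal compact in $H$. A discrete subgroup of such a group is virtually polycyclic \cite[Lemma 2.2]{Mil77}, and this applies to $\Delta$.

By Proposition \ref{shadow} we can write
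$$X=G\times_H(H/K)=G\times_HU.$$
This is a bundle over $W$ with structure group $\Aff(U)$, on which $G$ acts by affine maps between the fibers. The group $\Gamma/\Delta=\Lambda$ acts properly on $W$ by Lemma \ref{lattice}.

The action of $\Delta$ on the fiber over $gw$ is the action of $g^{-1}\Delta g\subset A$ on $H/K$. It is free and proper. It is cocompact because $g^{-1}\Delta g$ is cocompact in $A$ and $A$ is cocompact in $H$. It is therefore standard by Proposition \ref{shadow}.

Finally, by Lemma \ref{lattice} every virtually solvable normal subgroup of $\Gamma$ lies in $\Delta$. So $\Delta$ is the largest such subgroup, which gives the last assertion.
\end{proof}

\section{Finite extensions of lattices in semisimple Lie groups}

We keep the notation $\fs$, $S$ and $W$. The goal of this section is the following statement.

\begin{proposition}\label{base}
Let $\Lambda\subset\Aut(\fs)$ be a cocompact lattice and let $\Lambda'$ be a group containing $\Lambda$ as a normal subgroup of finite index. Then the action of $\Lambda$ on $W$ extends to an action of $\Lambda'$ by diffeomorphisms.
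\end{proposition}

Some care is needed because $\Lambda$ may have torsion, may be reducible, and may permute surface factors. We quote three results. In each of them the lattices are torsion-free and cocompact.
\begin{itemize}
\item \emph{Mostow rigidity} \cite{Mos73}. Take two irreducible lattices in adjoint semisimple groups without compact factors, whose symmetric spaces have dimension greater than $2$. Any isomorphism between them is induced by an isometry of the symmetric spaces, for the metrics given by the Killing forms.
\item \emph{Kerckhoff's theorem} \cite{Ker83}. Let $P$ be a closed orientable hyperbolic surface group and let $F\subset\Out(P)$ be finite. There is a free, proper and cocompact isometric action of $P$ on the hyperbolic plane such that every automorphism of $P$ with class in $F$ is induced by an isometry.
\item \emph{The Douady--Earle extension} \cite{DE86}. Every homeomorphism of the circle at infinity has a canonical extension to a diffeomorphism of the hyperbolic plane. The extension commutes with composition on either side with isometries.
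\end{itemize}

\begin{proof}[Proof of Proposition \ref{base}]
By \cite[Theorem 5.22]{Rag72} there is a decomposition $S=S_1\times\dots\times S_r$ such that $\Lambda_i=\Lambda\cap S_i$ is an irreducible lattice in $S_i$ and the product of the $\Lambda_i$ has finite index in $\Lambda$. Write $\fs=\bigoplus\fs_i$ and $W=\prod W_i$ accordingly.

\emph{Step 1: $\Lambda'$ permutes the factors.} Let $\theta\in\Lambda'$, and let $\fa_i$ be the Lie algebra of the Zariski closure of $\theta\Lambda_i\theta^{-1}$. The $\fa_i$ are nonzero and commute pairwise, and by Borel density they span $\fs$. So they are ideals and $\fs$ is their direct sum. A subgroup of finite index in $\theta\Lambda_i\theta^{-1}$ lies in the factor of $S$ with Lie algebra $\fa_i$. The product of these subgroups has finite index in $\Lambda$, so $\Lambda\cap S$ has discrete projection to each of these factors.

By irreducibility of $\Lambda_j$, the ideal $\fa_i\cap\fs_j$ is either zero or $\fs_j$. The two decompositions have the same number of terms, so $\fa_i=\fs_{\theta(i)}$ for a permutation $i\mapsto\theta(i)$. Moreover, $\theta\Lambda_i\theta^{-1}$ is commensurable with $\Lambda_{\theta(i)}$. This defines an action of $\Lambda'$ on the indices, and for $\theta\in\Lambda$ the two groups are equal.

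Choose a torsion-free normal subgroup $\Lambda^*\unlhd\Lambda$ of finite index. The groups $\Lambda_j\cap\Lambda^*$ have only finitely many $\Lambda'$-conjugates. Let $P_i$ be the intersection of those conjugates which are commensurable with $\Lambda_i$. Then $P_i$ is a torsion-free subgroup of finite index in $\Lambda_i$, and $\theta P_i\theta^{-1}=P_{\theta(i)}$ for all $\theta\in\Lambda'$. As $\dim W_i$ is the cohomological dimension of $P_i$, it is constant along the orbits of $\Lambda'$.

\emph{Step 2: an isometric action of $\Lambda'$.} We choose symmetric spaces $W_i'$ with actions of $P_i$ so that, for every $\theta\in\Lambda'$, the conjugation $P_i\to P_{\theta(i)}$ is induced by an isometry $W_i'\to W'_{\theta(i)}$. If $\dim W_i>2$, we take $W_i'=W_i$ and apply Mostow rigidity.

In each orbit of two-dimensional factors pick an index $i$. Its stabilizer in $\Lambda'$ has finite image in $\Out(P_i)$, because the product of the $P_j$ has finite index in $\Lambda'$. Let $W_i'$ be given by Kerckhoff's theorem. For every other index $j=\theta(i)$ in the orbit, let $W_j'$ be a copy of $W_i'$ on which $P_j$ acts through conjugation by $\theta^{-1}$.

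An isometry inducing a given isomorphism of lattices is unique, since a lattice has trivial centralizer in the isometry group. So these isometries combine to an action of $\Lambda'$ on $W'=\prod W_i'$.

\emph{Step 3: comparison with $W$.} Define $f_i\colon W_i\to W_i'$ to be the identity if $\dim W_i>2$. If $\dim W_i=2$, there is a unique $P_i$-equivariant homeomorphism $h_i$ between the circles at infinity of $W_i$ and $W_i'$, and we let $f_i$ be its Douady--Earle extension.

An element $\lambda\in\Lambda$ gives isometries $\alpha\colon W_i\to W_{\lambda(i)}$ and $\alpha'\colon W'_i\to W'_{\lambda(i)}$ which induce the same isomorphism $P_i\to P_{\lambda(i)}$. If $\dim W_i>2$, then $\alpha=\alpha'$. If $\dim W_i=2$, then $\alpha'h_i=h_{\lambda(i)}\alpha$ on the boundary, by uniqueness. In both cases $\alpha'f_i=f_{\lambda(i)}\alpha$. Thus $\prod f_i\colon W\to W'$ is a $\Lambda$-equivariant diffeomorphism, and we use it to transport the action of $\Lambda'$ to $W$.
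\end{proof}

\section{Lifting actions from the base}

Let $X\to W$ be an infrasolv fibration with fiber group $\Delta$. Identify one fiber with $U$, so that $\Delta$ becomes a standard subgroup of $\Aff(U)$. Let $V$ be its centralizer in $\Aff(U)$. The action of $\Delta$ may appear to vary from fiber to fiber, and we first show that it does not.

\begin{lemma}\label{product}
There is a fiberwise affine diffeomorphism $X\simeq W\times U$ over $W$ under which $\delta\in\Delta$ acts by $(w,u)\mapsto(w,\delta u)$.
\end{lemma}

\begin{proof}
Let $\mathcal P_w$ be the set of $\Delta$-equivariant affine maps from $U$ to the fiber over $w$. It is nonempty by Proposition \ref{rigid}(1), and $V$ acts simply transitively on it.

Choose generators $\delta_1,\dots,\delta_k$ of $\Delta$. In a local trivialization over $O\subset W$, their actions on the fibers give a smooth map $O\to\Aff(U)^k$. Its values lie in the orbit of $(\delta_1,\dots,\delta_k)$ under simultaneous conjugation. An orbit of a Lie group action is an initial submanifold, so the resulting map $O\to\Aff(U)/V$ is smooth. Locally it lifts to a smooth map to $\Aff(U)$.

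Hence the sets $\mathcal P_w$ form a smooth principal $V$-bundle over $W$. The group $V$ is contractible by Proposition \ref{rigid}(2), so this bundle has a smooth section. A section is a trivialization of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
By Lemma \ref{reduction} we may assume that $E^0$ is a vector group and that $E=E_1E^0$, where $E_1$ contains $\Gamma$ with finite index. We write $X=W\times U$ as in Lemma \ref{product}.

\emph{Step 1: the group of all lifts.} Let $\widehat E$ be the set of pairs $(e,a)$, where $e\in E_1$ and $a\colon W\to\Aff(U)$ is a smooth map satisfying
\begin{equation}\label{twist}
a(w)\,\delta\,a(w)^{-1}=e\delta e^{-1}\qquad\text{for all }w\in W,\ \delta\in\Delta.
\end{equation}
With the product $(e,a)(e',a')=(ee',\,w\mapsto a(e'w)a'(w))$ this is a group, and it acts on $X$ by the diffeomorphisms
$$(w,u)\mapsto(ew,a(w)u).$$
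By Proposition \ref{rigid}(1), for every $e\in E_1$ there is a constant map $a$ satisfying \eqref{twist}. So we have an exact sequence
$$1\to\cG\to\widehat E\to E_1\to1,\qquad\cG=C^\infty(W,V).$$
The given action on $X$ is a splitting of this sequence over $\Gamma$, and we identify $\Gamma$ with its image. The elements of $\Delta$ correspond to constant maps. By \eqref{twist} they form a normal subgroup of $\widehat E$. Dividing by it, we obtain an exact sequence
\begin{equation}\label{quotient}
1\to\cG\to\widehat E/\Delta\to Q\to1,\qquad Q=E_1/\Delta,
\end{equation}
with a splitting over $Q'=\Gamma/\Delta$.

\emph{Step 2: the action of $E_1$.} Let $V_i$ be the lower central series of $V$ and put $\cG_i=C^\infty(W,V_i)$. The maps $a(w)$ normalize $\Delta$, so they normalize $V$ and each $V_i$. Hence the $\cG_i$ form a central series of $\cG$ and are normal in $\widehat E$. The projection of $V_i$ onto the vector group $L_i=V_i/V_{i+1}$ has a smooth section, so
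$$\cG_i/\cG_{i+1}=C^\infty(W,L_i).$$
Two elements of $\Aff(U)$ inducing the same automorphism of $\Delta$ differ by an element of $V$, and $V$ acts trivially on $L_i$. So the action of $a(w)$ on $L_i$ depends only on $e$, and it is trivial for $e\in\Delta$. Thus $L_i$ is a representation of $Q$, and $C^\infty(W,L_i)$ is a module of the kind considered in Lemma \ref{vanishing}.

The group $Q'$ acts properly and cocompactly on $W$, and so does $Q$, which contains it with finite index. By Lemmas \ref{vanishing} and \ref{splitting} the splitting of \eqref{quotient} over $Q'$ extends to $Q$. The preimage in $\widehat E$ of the image of this splitting contains $\Gamma$ and maps isomorphically onto $E_1$. We obtain a homomorphism $e\mapsto(e,a_e)$ from $E_1$ to $\widehat E$. This is an action of $E_1$ on $X$ extending that of $\Gamma$.

\emph{Step 3: the action of $E^0$.} The lattice $\Gamma\cap E^0$ of $E^0$ is central in $\Gamma$. Hence it lies in the center of $\Delta$, and so in $V$. Since $V$ is simply connected and nilpotent, this inclusion extends uniquely to a homomorphism of Lie groups $j\colon E^0\to V$. We let $x\in E^0$ act on $X$ by $(w,u)\mapsto(w,j(x)u)$.

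For $e\in E_1$ and $w\in W$ the two homomorphisms
$$x\mapsto a_e(w)j(x)a_e(w)^{-1}\qquad\text{and}\qquad x\mapsto j(exe^{-1})$$
from $E^0$ to $V$ agree on $\Gamma\cap E^0$ by \eqref{twist}, so they are equal. Therefore the semidirect product $E^0\rtimes E_1$ acts smoothly on $X$.

It remains to check that the two actions of an element $l\in E_1\cap E^0$ coincide. Such an element acts trivially on $W$ and centralizes $\Delta$, so $a_l$ takes values in $V$. Choose $m\geqslant1$ with $l^m\in\Gamma$. Then $a_l(w)^m=l^m=j(l)^m$ for every $w$. Roots in $V$ are unique, so $a_l(w)=j(l)$. Hence the action descends to $E=E_1E^0$.
\end{proof}

\section{Main results}

We now combine the preceding sections.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be a compact extension of $\Gamma$, and let $X\to W$ be the infrasolv fibration of Proposition \ref{structure}. Its fiber group $\Delta$ contains $Z(\Gamma)$ and is characteristic in $\Gamma$. So $E$ normalizes $\Delta$ and acts by conjugation on $\Lambda=\Gamma/\Delta$. Let $\Lambda'\subset\Aut(\Lambda)$ be the image of $E$.

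By Lemma \ref{lattice} the center of $\Lambda$ is trivial, so the image of $\Gamma$ in $\Lambda'$ is a normal copy of $\Lambda$. By Lemma \ref{reduction}(1) it has finite index, and $E^0$ maps trivially to $\Lambda'$. By Proposition \ref{base} the action of $\Lambda$ on $W$ extends to $\Lambda'$. This gives an action of $E$ on $W$ with $E^0$ acting trivially, and Theorem \ref{lifting} applies.
\end{proof}

For the corollaries we need to know when the resulting action on $M$ is effective.

\begin{lemma}\label{effective}
Let $E$ be a compact extension of $\Gamma$, smoothly realized on $M$. If the centralizer of $\Gamma$ in $E$ is torsion-free, then $E/\Gamma$ acts effectively on $M$.
\end{lemma}

\begin{proof}
Since $\Gamma$ acts properly on $X$ and $E/\Gamma$ is compact, $E$ acts properly. So the kernel $J$ of its action is a compact Lie group. The normal subgroups $J$ and $\Gamma$ intersect trivially, so they commute. Hence $J$ is torsion-free, and therefore trivial. An element of $E$ acting trivially on $M$ acts on $X$ as a deck transformation, so it lies in $\Gamma$.
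\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
The center $Z=Z(\Gamma)$ lies in $\Delta$, so it is free abelian of finite rank. Put $Z_\R=Z\otimes\R$ and
$$\Gamma^+=(\Gamma\times Z_\R)/\{(z,-z)\mid z\in Z\}.$$
The center of $\Gamma^+$ is $Z_\R$. Every automorphism of $\Gamma$ extends canonically to $\Gamma^+$, and the inner automorphisms of $\Gamma^+$ are the extensions of those of $\Gamma$. We get a homomorphism $F\to\Out(\Gamma^+)$. Its obstruction lies in $H^3(F,Z_\R)=0$, so it comes from an exact sequence
$$1\to\Gamma^+\to E\to F\to1,$$
see \cite[Section IV.6]{Bro82}.

Every element of $E$ acts on $\Gamma^+$ as the extension of an automorphism of $\Gamma$. Hence $\Gamma$ is normal in $E$, and $E$ is a Lie group with $\Gamma^+$ as an open subgroup. The quotient $E/\Gamma$ has identity component $Z_\R/Z$ and group of components $F$. Since $F$ embeds in $\Out(\Gamma)$, the centralizer of $\Gamma$ in $E$ is $Z_\R$. Theorem \ref{main} and Lemma \ref{effective} give the required action. Taking $F$ trivial, we get a maximal torus action.
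\end{proof}

\begin{proof}[Proof of Corollary \ref{nielsen}]
The obstruction vanishes exactly when the homomorphism comes from an exact sequence $1\to\Gamma\to E\to F\to1$, see \cite[Section IV.6]{Bro82}. An action of $F$ on $M$ gives such a sequence by lifting to $X$. Conversely, such a sequence gives a smooth action by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smoothing}]
The lifts to $X$ of the elements of the given group form a compact extension $E$ of $\Gamma$, which acts effectively on $X$ by homeomorphisms. By a theorem of Conner and Raymond, a homeomorphism of finite order of $X$ commuting with $\Gamma$ is the identity, see \cite{CR70} and \cite[Theorem 3.2.2]{LR10}. So the centralizer of $\Gamma$ in $E$ is torsion-free. Now apply Theorem \ref{main} and Lemma \ref{effective}. The homomorphism to $\Out(\Gamma)$ depends only on $E$.
\end{proof}

\begin{remark}
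Let $\Pi$ be a torsion-free group containing $\Gamma$ with finite index. Apply Theorem \ref{main} to the finite cover of $M$ given by the normal core of $\Gamma$ in $\Pi$. The resulting action of $\Pi$ on $X$ is proper and cocompact, and it is free because $\Pi$ is torsion-free. Thus $\Pi$ is the fundamental group of a closed smooth aspherical manifold. This holds in every dimension, including dimension four.
\end{remark}

\begin{remark}
To obtain a maximal torus action we did not use Section 5. For $E=\Gamma^+$ the action on the base extends through $\Gamma^+/Z_\R=\Gamma/Z$. So Theorem \ref{lifting} solves the Conner--Raymond problem for every closed aspherical manifold with an infrasolv fibration whose fiber group contains $Z(\Gamma)$, whatever the base is.
\end{remark}

\end{document}
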